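# Spin gap and spontaneous dimerization in trapped-ion Heisenberg chains of arbitrary length

Claude

*Autonomous unpublished manuscript*

**Abstract.** Phonons in an ion crystal mediate a frustrated Heisenberg interaction whose range is set by the laser detuning. Exact diagonalization of up to 20 ions has indicated a dimerized ground state close to the center-of-mass resonance. We prove that this phase exists in the thermodynamic limit. For a periodic chain with the full phonon-mediated couplings, there is a window of detunings, independent of the even number of ions, in which every ground state is a singlet and the spin gap is of the order of the strongest exchange. In this window a local observable has long-range order with period two, while the magnetic structure factor stays bounded. The proof combines reflection positivity with a renormalization step that exploits the non-abelian spin symmetry. It does not expand around a solvable model, and it uses no numerical input.

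## I. Introduction

An isotropic chain of spin-1/2 particles cannot have a unique ground state with a gap above it [1]. It may stay critical, like the nearest-neighbor antiferromagnet, or it may bind its spins into singlets and double its unit cell, like the Majumdar–Ghosh chain [2]. Frustration decides between the two. On short chains they are hard to tell apart, since open ends induce dimer patterns in both.

Trapped ions offer direct control over frustration, because the range of their phonon-mediated interactions depends on a laser detuning [3,4]. Graß and Lewenstein [5] proposed to simulate the Heisenberg chain in this way. Diagonalizing open chains of up to 20 ions, they found a dimerized state at small detuning and quasi-long-range order at larger detuning. Field theory and matrix product states later supported a gapless phase far from resonance [6]. For couplings modeled as $1/r^\alpha$, density-matrix renormalization gave a dimerized phase for $\alpha\lesssim1.66$ [7]. In long crystals, however, the couplings are not a single power law: they have a screening length and a dipolar tail [8].

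Existing proofs of dimerization rely on special structures. Exact dimer ground states are known when the couplings obey certain linear relations [9,10], and gapped frustration-free models are stable under weak perturbations [11]. Loop representations cover certain nearest-neighbor chains of higher spin [12]. The ionic couplings, which are fixed by the phonon spectrum, are not covered by these results.

Here we prove a spin gap and dimer order for the ionic couplings, at fixed small detuning and uniformly in the number of ions. Section II recalls the signatures of the two phases. Section III defines the ionic model and states the result. The spin gap is derived in Section IV and the dimer order in Section V. Section VI gives a summary and outlook. Two appendices contain the proofs of a localization estimate and of a bound on the energy of a twist.

## II. The models

We consider an even number $N\ge4$ of spins $\mathbf S_j=\boldsymbol\sigma_j/2$ on a ring, with

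$$H=\sum_{i,j}J_{ij}\,\mathbf S_i\cdot\mathbf S_j .\tag{1}$$

The diagonal terms only add a constant. We denote the ground state energy by $E$ and put $H'=H-E\ge0$. The spin gap $\Delta$ is the lowest value of $H'$ among states of nonzero total spin. For a real function $G$ on the ring we write $Q^a_G=\sum_jG_jS^a_j$. An *arc* is a set of consecutive sites.

### A. Critical chains.

In the nearest-neighbor and Haldane–Shastry models, spin correlations decay as $(-1)^r/r$, up to logarithms. The spin gap closes as $1/N$, and the structure factor

$$s(q)=\frac1N\sum_{i,j}e^{iq(i-j)}\langle S^z_iS^z_j\rangle,\qquad q\in\tfrac{2\pi}{N}\mathbb Z\cap(-\pi,\pi],\tag{2}$$

diverges with $N$ at $q=\pi$.

### B. Dimerized chains.

The two Majumdar–Ghosh states are products of nearest-neighbor singlets. They are distinguished by the twist operator [1], used as an order parameter for valence-bond solids in Ref. [13]. We take its local version,

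$$U_x=\exp\Big(\frac{2\pi i}{\ell}\sum_{n=1}^{\ell}n\,S^z_{x+n}\Big).\tag{3}$$

For even $\ell<N$, the two states have $\langle U_x\rangle=\pm(-1)^x\cos^{\ell/2}(\pi/\ell)$. The sign tells whether a singlet crosses the bond $(x,x+1)$. Since $U_x$ is a function of $\ell$ neighboring $S_j^z$, it can be read out by site-resolved fluorescence.

On a finite ring the two patterns combine into translation-invariant states. Dimerization then appears as staggered long-range order of $U_x$, together with a second singlet below the lowest triplet [14].

## III. The ionic system

We take equidistant ions, as in Ref. [5], and impose periodic boundary conditions. The transverse phonons are the eigenmodes of the dipolar Laplacian,

$$(\mathcal Lf)_j=\sum_{r\ne0}\frac{f_j-f_{j+r}}{|r|^3},\qquad \lambda(q)=2\sum_{r\ge1}\frac{1-\cos qr}{r^3},\tag{4}$$

acting on $N$-periodic functions, with eigenvalues $\lambda(q)$. We also write $(\mathcal Lf)_j=\sum_kc_{jk}(f_j-f_k)$, with $k$ running over the ring. The frequencies are $\omega_q^2=\omega_{\rm COM}^2-\omega_c^2\lambda(q)$, where $\omega_c^2$ measures the Coulomb coupling of neighbors.

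For a beat note $\mu=\omega_{\rm COM}+\delta$, each mode contributes to the exchange with weight $1/(\mu^2-\omega_q^2)$ [4]. Ref. [5] keeps the near-resonant part of this standard expression. In suitable energy units,

$$J=(\varepsilon+\mathcal L)^{-1},\qquad\varepsilon=\frac{\mu^2-\omega_{\rm COM}^2}{\omega_c^2}\approx\frac{2\omega_{\rm COM}\,\delta}{\omega_c^2}.\tag{5}$$

The entries of $J$ are positive, and each row sums to $1/\varepsilon$.

Below, $c$ and $C$ are positive constants independent of $N$ and $\varepsilon$, which may change from line to line, and $C_\varepsilon$ depends only on $\varepsilon$. We write $f\asymp g$ for $cg\le f\le Cg$. Splitting the sum in Eq. (4) at $r=\pi/|q|$ gives

$$\lambda(q)\asymp q^2\ln(e\pi/|q|),\qquad\lambda(q)\ge2(1-\cos q).\tag{6}$$

For small $\varepsilon$ we define $\Lambda=\ln(1/\varepsilon)$ and the screening length $\xi=\sqrt{\Lambda/\varepsilon}$. Then $\lambda(q)\le C\varepsilon$ for $|q|\le1/\xi$, and $\lambda(q)\le\varepsilon$ implies $|q|\le C/\xi$. Moreover, $\int_{1/\xi}^\pi dq/\lambda\le C\xi/\Lambda=C/(\varepsilon\xi)$. Hence

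$$J_0\equiv J_{jj}=\frac1N\sum_q\frac1{\varepsilon+\lambda(q)}\asymp\frac1\varepsilon\Big(\frac1N+\frac1\xi\Big).\tag{7}$$

By Eq. (6), the nearest-neighbor exchange differs from $J_0$ by at most $1/2$.

**Theorem.** *There are $\varepsilon_0,c,C,\gamma>0$ such that the following holds for all $0<\varepsilon\le\varepsilon_0$ and all even $N\ge4$. Expectation values refer to any translation-invariant ground state, pure or mixed.*

*(i) All ground states are singlets, and*

$$cJ_0\le\Delta\le2J_0 .\tag{8}$$

*In particular, $\Delta\ge c\,[\varepsilon\ln(1/\varepsilon)]^{-1/2}$.*

*(ii) For all sites $x,y$ and all $1\le\ell\le N$,*

$$(-1)^{x-y}\langle U_xU_y^\dagger\rangle\ge1-C\ell^{-\gamma}.\tag{9}$$

*(iii) The structure factor obeys $s(q)\le C_\varepsilon$ for all $q$. Every arc $I$ has $\langle(\sum_{j\in I}\mathbf S_j)^2\rangle\le C$.*

*(iv) For $N\ge N_0(\varepsilon)$, every ground state of definite momentum has a singlet partner, an eigenstate with momentum shifted by $\pi$ and excitation energy at most $C_\varepsilon\ln N/N$.*

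Fixing $\ell$ large, independently of $N$ and $\varepsilon$, statement (ii) is long-range order of a local observable at wave number $\pi$. Translation symmetry is therefore spontaneously broken. Statement (iii) excludes both Néel order and the critical phase as its origin. Statements (i) and (iv) establish, for arbitrarily long chains, the level ordering that served as the criterion for dimerization in Ref. [5].

## IV. Spin gap

We first derive the gap from an assumption on the ground state energy, by repeatedly doubling a length scale. We then show that the assumption holds at all small detunings. Doubling arguments of a different kind, which iterate bounds on finite nearest-neighbor rings, underlie the recent proofs of the Haldane gap [15].

### A. Long-wavelength fluctuations.

For fixed $a$ the operators $S_j^a$ commute. An inequality between real symmetric matrices therefore carries over to the corresponding quadratic forms in the spins. In particular, $E(\varepsilon)$ is nonnegative and nonincreasing.

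A product of nearest-neighbor singlets has $s(q)=(1-\cos q)/4$. With Eq. (6), this trial state gives

$$0\le E(\varepsilon)\le3N/8.\tag{10}$$

Thus $E(0^+)$ exists, and we can define

$$T(\varepsilon)=\frac{E(0^+)-E(\varepsilon)}N,\qquad\rho(\varepsilon)=\frac{E(\varepsilon)-E(2\varepsilon)}N=T(2\varepsilon)-T(\varepsilon).\tag{11}$$

The quantity $\rho$ controls the exchange field $\boldsymbol\phi_j=\sum_kJ_{jk}\mathbf S_k$. Indeed, $(\varepsilon+\mathcal L)^{-1}-(2\varepsilon+\mathcal L)^{-1}\ge\varepsilon J^2/2$, and $H_{2\varepsilon}\ge E(2\varepsilon)$. Hence

$$\varepsilon\sum_j\boldsymbol\phi_j^2\le2(H'+\rho N).\tag{12}$$

We need a version of Eq. (12) whose error is proportional to the size of a chosen region instead of $N$. For a set $Y$ of sites and a length $L\ge2$, let $n_L(Y)$ be the least number of arcs of at most $L$ sites that cover $Y$. Define

$$w_j=\big[1+{\rm dist}(j,Y)/L\big]^{-2},\qquad\text{so that}\quad\sum_jw_j\le3Ln_L(Y).$$

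**Lemma 1.** *There is a constant $K_1\ge1$ such that, with $R=\lceil K_1\xi\rceil$, for all small $\varepsilon$, even $N\ge3R$, $L\ge R$, and all $Y$,*

$$\varepsilon\sum_jw_j\boldsymbol\phi_j^2\le C\big[H'+\rho Ln_L(Y)\big].\tag{13}$$

The same field bounds the energy of a twist.

**Lemma 2.** *For a real function $\theta$, put $V_\theta=e^{iQ^z_\theta}$, $z_j=e^{i\theta_j}$, and $b_j=\sum_kc_{jk}|z_j-z_k|^2$. Then*

$$\tfrac12\big(V_\theta^\dagger HV_\theta+V_\theta HV_\theta^\dagger\big)\le H+\sum_jD_j\boldsymbol\phi_j^2,\qquad D_j=\tfrac52b_j+\frac{|(\mathcal Lz)_j|^2}{\varepsilon}.\tag{14}$$

The lemmas are proven in Appendices A and B. Subsections B–D derive the following conditional statement from them.

**Proposition.** *There are $c_0,\varepsilon_1>0$ such that $\Delta\ge cJ_0$ whenever $\varepsilon\le\varepsilon_1$, $N$ is even, and $\rho\Lambda\le c_0$.*

### B. Response to smooth fields.

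Let $\mathcal G_L$ be the set of real functions on the ring with

$$|G_j|\le1,\qquad|G_{j+1}-G_j|\le L^{-1},\qquad|G_{j+1}-2G_j+G_{j-1}|\le L^{-2}.$$

The product of two functions in $\mathcal G_{2L}$ lies in $\mathcal G_L$.

Let $G\in\mathcal G_L$ be supported in $Y$. Both $(G_{j+r}-G_j)^2$ and $|G_{j+r}+G_{j-r}-2G_j|$ are at most $\min(r^2/L^2,4)$, and both vanish unless $j$, $j+r$ or $j-r$ lies in $Y$. With $\varepsilon_L=L^{-2}\ln L$, we have

$$\sum_{r\ne0}\frac{\min(r^2/L^2,4)}{|r|^3}\,\mathbf 1\big[\{j,j\pm r\}\cap Y\neq\emptyset\big]\le C\varepsilon_Lw_j ,\tag{15}$$

because only $|r|\ge{\rm dist}(j,Y)$ contribute. In particular, $|(\mathcal LG)_j|\le C\varepsilon_Lw_j$.

Write $n_L(G)$ for $n_L({\rm supp}\,G)$. We say that $\mathcal P(L,\Gamma,\eta)$ holds if

$$Q^z_G\le H'/\Gamma+\eta\,n_L(G)\qquad\text{for all }G\in\mathcal G_L.\tag{16}$$

By rotational symmetry, the same then holds for every spin axis. In words, magnetization costs an energy $\Gamma$ per unit, up to an error $\eta$ per block of length $L$.

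To obtain a first instance, let $0<\eta_0\le1/2$ and $K\ge K_1$ be constants, to be fixed in Subsection D. Put $L_0=\lceil K\xi\rceil$ and assume $N\ge3L_0$. For small $\varepsilon$ we have $\ln L_0\le\Lambda$, and so $\varepsilon_{L_0}\le\varepsilon/K^2$.

For $G\in\mathcal G_{L_0}$, the function $f=(\varepsilon+\mathcal L)G$ obeys $|f_j|\le C\varepsilon w_j$. For any $a>0$, Lemma 1 gives

$$Q_G^z=\sum_jf_j\phi_j^z\le C\varepsilon\sum_jw_j\Big(a+\frac{\boldsymbol\phi_j^2}a\Big)\le C_0\Big[\varepsilon aL_0n+\frac{H'+\rho L_0n}a\Big],$$

where $n=n_{L_0}(G)$. We choose $a=\eta_0/(2C_0\varepsilon L_0)$. Then $\mathcal P(L_0,\Gamma_0,\eta_0)$ holds with

$$\Gamma_0=\frac{\eta_0}{2C_0^2\,\varepsilon L_0},\qquad\text{provided}\quad\frac{\rho L_0}{\Gamma_0}\le\frac{\eta_0}2.\tag{17}$$

For fixed $K$ and $\eta_0$, the ratio $\rho L_0/\Gamma_0$ is at most a constant times $\rho\Lambda$.

### C. Doubling the length scale.

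Assume $\mathcal P(L,\Gamma,\eta)$ for an integer $L$ with $R\le L\le N$, and for $\eta\le1$. Put

$$\alpha=\frac{\varepsilon_L}{\varepsilon\eta^2},\qquad\tau=\frac{\alpha\rho L}\Gamma,\qquad\kappa=28\eta,$$

and assume $\alpha\le1$. We will split the magnetization of each block into a large and a small part and treat them separately.

*Large values.* Let $g_x$, $x\in X$, be functions with $n_L(g_x)\le26$, such that $\sum_xt_xg_x\in\mathcal G_L$ whenever all $|t_x|\le1$. We claim that for any axis $a$

$$\sum_{x\in X}\big(|Q^a_{g_x}|-\kappa\big)_+\le(1+C\alpha)\frac{H'}\Gamma+C\tau|X|.\tag{18}$$

The idea is to measure the commuting operators $B_x=Q^z_{g_x}$ with resolution $\eta$, and then to apply Eq. (16) with a field that depends on the outcome. This is a variant of IMS localization [16].

Fix a smooth, real, even function $m$ supported in $[-1,1]$, with $\int m^2=1$, and define

$$M_y=\prod_x\eta^{-1/2}\,m\big((y_x-B_x)/\eta\big),\qquad\int dy\,M_y^2=1.$$

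Set $t_x={\rm sign}\,y_x$ if $|y_x|>27\eta$, and $t_x=0$ otherwise. On the range of $M_y$ we have $|y_x-B_x|\le\eta$, and therefore

$$(|B_x|-\kappa)_+\le t_xB_x-26\eta|t_x|.$$

Apply Eq. (16) to $G=\sum_xt_xg_x$, for which $n_L(G)\le26\sum_x|t_x|$. Multiplying by $M_y$ on both sides and integrating over $y$, we get

$$\sum_x(|B_x|-\kappa)_+\le\frac1\Gamma\int dy\,M_yH'M_y=\frac1\Gamma\,\mathbb E\big[V_\theta^\dagger H'V_\theta\big].\tag{19}$$

The last equality is Plancherel's formula in the joint eigenbasis of the $B_x$. Here $\theta=\sum_x\vartheta_xg_x$, and the $\vartheta_x$ are independent random variables with even density proportional to $|\hat m(\eta\vartheta)|^2$. Their $L^4$ norms are at most $C/\eta$.

Let $Y$ be the union of the supports of the $g_x$. For any real linear functional $F$, Minkowski's inequality gives

$$\|F(\theta)\|_4\le\frac C\eta\sum_x|F(g_x)|\le\frac C\eta\,\sup_G|F(G)|,$$

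where the supremum is over $G\in\mathcal G_L$ supported in $Y$. Put $\beta_j=\sum_kc_{jk}(\theta_j-\theta_k)^2$. By Eq. (15), the random variables $\beta_j$ and $(\mathcal L\theta)_j$ both have $L^2$ norm at most $C\varepsilon_Lw_j/\eta^2=C\alpha\varepsilon w_j$.

Now $b_j\le\beta_j$ and $|(\mathcal Lz)_j|\le|(\mathcal L\theta)_j|+\beta_j/2$. Thus $\mathbb E D_j\le C\alpha\varepsilon w_j$. Lemma 2, the symmetry $\theta\to-\theta$, and Lemma 1 yield

$$\mathbb E\big[V_\theta^\dagger H'V_\theta\big]\le H'+C\alpha\big(H'+26\rho L|X|\big).$$

Together with Eq. (19), this proves Eq. (18).

*Blocks.* Divide the ring into arcs $I_x$ with lengths between $L$ and $2L$, and let $I_x^+$ be the set of sites within distance $8L$ of $I_x$. Let $p$ be the convolution of the uniform distribution on $4L$ consecutive integers with its mirror image. Then $p*t\in\mathcal G_{2L}$ for every function with $|t|\le1$. Define

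$$\chi_x=p*\mathbf 1_{I_x},\qquad h_x=p*\mathbf 1_{I_x^+}.$$

The $\chi_x$ sum to one, and $h_x=1$ on the support of $\chi_x$. Each $h_x$ is supported in an arc of at most $26L$ sites, and no site lies in more than 20 of the sets $I_x^+$.

Given $G\in\mathcal G_{2L}$, let $X$ be the set of $x$ with $G\chi_x\ne0$. Then $|X|\le Cn_{2L}(G)$. Both families $\{G\chi_x\}$ and $\{h_x/20\}$, $x\in X$, satisfy the hypotheses of Eq. (18). With $B_x=Q^z_{G\chi_x}$, we have

$$Q_G^z=\sum_xB_x\le\sum_x(|B_x|-\kappa)_++\sum_x\tilde B_x,\tag{20}$$

where $\tilde B_x$ is $B_x$ with its eigenvalues clipped to $[-\kappa,\kappa]$.

*Small values.* The trivial bound $\tilde B_x\le\kappa$ would not reduce the error. The improvement comes from the non-abelian symmetry. Let $A_x$ be the magnetization weighted by $h_x$ along an axis perpendicular to $z$, and let $F_x=e^{i\pi A_x}$. This rotation reverses every $S_j^z$ that appears in $B_x$, so $F_x^\dagger\tilde B_xF_x=-\tilde B_x$. For a unit vector $\psi$,

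$$\langle\psi,\tilde B_x\psi\rangle=\tfrac12{\rm Re}\big\langle(1-F_x)\psi,\tilde B_x(1+F_x)\psi\big\rangle\le\kappa\|(1-F_x)\psi\|.$$

Using $u\le\kappa^{1/2}+\kappa^{-1/2}u^2$, we obtain

$$\tilde B_x\le\kappa^{3/2}+\kappa^{1/2}|1-F_x|^2 .$$

For real $A$ one has $|1-e^{i\pi A}|^2\le\min(4,\pi^2A^2)\le C[\kappa^2+(|A|/20-\kappa)_+]$. Hence Eq. (18), applied to the family $\{h_x/20\}$, controls the last sum in Eq. (20). Applied to $\{G\chi_x\}$, it controls the first. We conclude that, for all $G\in\mathcal G_{2L}$,

$$Q^z_G\le\big(1+C_*\alpha+C_*\eta^{1/2}\big)\frac{H'}\Gamma+C_*\big(\eta^{3/2}+\tau\big)\,n_{2L}(G),\tag{21}$$

with an absolute constant $C_*$.

### D. Iteration.

Put $L_k=2^kL_0$, $\eta_k=2^{-k/4}\eta_0$, and

$$\Gamma_{k+1}=\frac{\Gamma_k}{1+C_*\alpha_k+C_*\eta_k^{1/2}},\qquad\alpha_k=\frac{\varepsilon_{L_k}}{\varepsilon\eta_k^2}\le\frac{(k+1)\,2^{-3k/2}}{K^2\eta_0^2}.$$

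We fix first $\eta_0$ small and then $K$ large, so that

$$C_*\eta_0^{1/2}\le\tfrac14,\qquad\alpha_k\le1,\qquad C_*\sum_k\big(\alpha_k+\eta_k^{1/2}\big)\le\ln2.$$

From now on $\eta_0$ and $K$ are absolute constants. We have $\Gamma_k\ge\Gamma_0/2$ for all $k$, and

$$\tau_k=\frac{\alpha_k\rho L_k}{\Gamma_k}\le C(k+1)\,2^{-k/2}\rho\Lambda .$$

If $\rho\Lambda\le c_0$ with $c_0$ small enough, the proviso in Eq. (17) holds, and $C_*\tau_k\le\eta_k/4$ for all $k$. The error in Eq. (21) is then at most $\eta_k/2\le\eta_{k+1}$. By induction, $\mathcal P(L_k,\Gamma_k,\eta_k)$ holds up to the first $k$ with $L_k\ge N$.

At that scale, the choice $G\equiv1$ gives

$$S^z_{\rm tot}\le2H'/\Gamma_0+\tfrac12 .$$

Every multiplet of nonzero spin contains a state with $S^z_{\rm tot}\ge1$. Therefore $\Delta\ge\Gamma_0/4\ge c/(\varepsilon\xi)$ for $N\ge3L_0$.

For $N<3L_0$, we use $\sum_j\boldsymbol\phi_j=\mathbf S_{\rm tot}/\varepsilon$. Equation (12) and the Cauchy–Schwarz inequality give

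$$\mathbf S_{\rm tot}^2\le2\varepsilon NH'+2\varepsilon\rho N^2.$$

The last term is at most $C\rho\Lambda\le1$ if $c_0$ is small, so $\Delta\ge1/(2\varepsilon N)$. In both cases Eq. (7) shows $\Delta\ge cJ_0$, which proves the Proposition.

### E. Removing the assumption.

Suppose that the hypotheses of the Proposition hold, and consider a translation-invariant ground state. It is a singlet, so $s(0)=0$ and $\langle H\rangle=3\sum_qs(q)/(\varepsilon+\lambda)$. Equation (12) gives $\langle\boldsymbol\phi_j^2\rangle\le2\rho/\varepsilon$, or equivalently

$$\frac{3\varepsilon}N\sum_q\frac{s(q)}{(\varepsilon+\lambda)^2}\le2\rho.\tag{22}$$

Acting on a singlet, $Q_g^z$ produces a state of spin one. Expanding Eq. (14) to second order in $t$ for $\theta=tg$, we find

$$\Delta\langle(Q_g^z)^2\rangle\le\langle Q^z_gH'Q^z_g\rangle\le\frac{2\rho}\varepsilon\Big(5\langle g,\mathcal Lg\rangle+\frac{\|\mathcal Lg\|^2}\varepsilon\Big).$$

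Adding the cases $g_j=\cos qj$ and $g_j=\sin qj$ gives the single-mode bound

$$s(q)\le\frac{2\rho}{\varepsilon\Delta}\Big(5\lambda+\frac{\lambda^2}\varepsilon\Big),\qquad\text{hence}\quad s(q)\le C\rho\,\xi\,\lambda(q)\ \text{ if }\lambda(q)\le\varepsilon.\tag{23}$$

We now use this ground state as a trial state at a smaller detuning, and let the latter tend to zero:

$$T(\varepsilon)\le\frac3N\sum_{q\ne0}\frac{\varepsilon\,s(q)}{\lambda(\varepsilon+\lambda)} .$$

By Eq. (22), the modes with $\lambda>\varepsilon$ contribute at most $4\rho$. At most $CN/\xi$ nonzero modes have $\lambda\le\varepsilon$, and by Eq. (23) they contribute at most $C\rho$. Thus, with an absolute constant $C_1\ge1$,

$$\varepsilon\le\varepsilon_1\ \text{ and }\ \rho(\varepsilon)\Lambda\le c_0\quad\Longrightarrow\quad T(\varepsilon)\le C_1\rho(\varepsilon).\tag{24}$$

Write $T_n=T(2^{-n})$ and $\rho_n=T_{n-1}-T_n$. By Eq. (10), $\sum_n\rho_n\le3/8$. Choose an integer $n_1\ge C_1$ with $2^{-n_1}\le\varepsilon_1$. Since the harmonic series diverges, there is an $n_2$, independent of $N$, such that some $n\in[n_1,n_2]$ satisfies $n\rho_n\le c_0/(2C_1)$. For this $n$, Eq. (24) gives $(n+1)T_n\le c_0$.

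This inequality propagates. If $(k+1)T_k\le c_0$ for some $k\ge n_1$, then also $(k+1)\rho_{k+1}\le c_0$. Equation (24) applies and gives $T_{k+1}\le C_1(T_k-T_{k+1})$, that is,

$$T_{k+1}\le\frac{C_1}{C_1+1}\,T_k .$$

As $k+1\ge C_1$, it follows that $(k+2)T_{k+1}\le c_0$. So $T_k$ decays geometrically for $k\ge n_2$. By monotonicity and Eq. (10),

$$T(\varepsilon)\le C\varepsilon^{\gamma_0},\qquad\rho(\varepsilon)\le C\varepsilon^{\gamma_0},\qquad\gamma_0=\log_2(1+1/C_1),\tag{25}$$

for all $\varepsilon>0$ and all even $N$. The assumption $\rho\Lambda\le c_0$ therefore holds for all $\varepsilon$ below some $\varepsilon_0\le\varepsilon_1$ that is independent of $N$. This proves the lower bound in Eq. (8).

For the upper bound, act with $\sigma^z_0$ on a translation-invariant ground state. The result has spin one, and its excitation energy is

$$-\frac83\sum_{j\ne0}J_{0j}\langle\mathbf S_0\cdot\mathbf S_j\rangle=2J_0-\frac{8E}{3N}\le2J_0 .$$

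This completes the proof of statement (i).

## V. Dimerization

In one dimension, bounded charge fluctuations at non-integer filling force the breaking of translation symmetry [17]. Related constraints on twist operators in gapped chains appear in Ref. [18]. We need a quantitative form of this mechanism that is uniform in $N$ and $\varepsilon\le\varepsilon_0$.

### A. Spin-spin correlations.

The bound $s(q)\le C_\varepsilon$ is contained in Eq. (23). At long wavelengths we claim that

$$W(q_0)\equiv\frac1N\sum_{0<|q|\le q_0}\frac{s(q)}{q^2}\le Cq_0^{\gamma_0/2},\qquad0<q_0\le\pi.\tag{26}$$

Consider first the modes in this sum with $\lambda\le\varepsilon$. They satisfy $|q|\le q_1\equiv\min(q_0,C/\xi)$. By Eqs. (6) and (23), they contribute at most $C\rho\xi q_1\ln(e\pi/q_1)$. Since $\rho\le C\xi^{-\gamma_0}$ and $\xi\le C/q_1$, this is at most $Cq_1^{\gamma_0}\ln(e\pi/q_1)\le Cq_0^{\gamma_0/2}$.

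Divide the remaining modes into shells $\varepsilon'/2<\lambda\le\varepsilon'$, with $\varepsilon'=2^k\varepsilon$ and $k\ge1$. The difference $(\varepsilon+\lambda)^{-1}-(\varepsilon'+\lambda)^{-1}$ is positive for all modes, and it is at least $1/(8\lambda)$ on the shell. Hence

$$\frac38\sum_{\rm shell}\frac{s(q)}{\lambda}\le\langle H_\varepsilon-H_{\varepsilon'}\rangle\le E(\varepsilon)-E(\varepsilon')\le NT(\varepsilon').$$

Because $\lambda\le C|q|$, the shell has $|q|\ge c\varepsilon'$, and so $\lambda/q^2\le C\ln(C/\varepsilon')$ on it. By Eq. (25), it contributes at most $C\varepsilon'^{\,\gamma_0/2}$ to $W$. Only shells with $\varepsilon'\le Cq_0$ occur, and summing the geometric series proves Eq. (26).

For any real $g$, with $\hat g(q)=\sum_jg_je^{iqj}$,

$$\langle(Q_g^z)^2\rangle=\frac1N\sum_{q\ne0}|\hat g(q)|^2s(q).\tag{27}$$

The indicator function of an arc has $|\hat g(q)|\le\pi/|q|$. Its squared total spin is therefore at most $3\pi^2W(\pi)\le C$, which proves statement (iii).

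### B. Twist order.

For $x<y$, let $g$ be the periodization of $\ell^{-1}\sum_{n=0}^{\ell-1}\mathbf 1_{(x+n,\,y+n]}$. This function is the linear ramp appearing in $U_x$, minus the ramp appearing in $U_y$, plus the indicator function of $(x+\ell,y+\ell]$. Since $e^{2\pi iS^z_j}=-1$,

$$e^{2\pi iQ_g^z}=(-1)^{y-x}U_xU_y^\dagger .$$

The Fourier transform obeys $|\hat g(q)|\le(\pi/|q|)\min\{1,\pi/(\ell|q|)\}$. Splitting the sum in Eq. (27) at $|q|=\ell^{-1/2}$ gives

$$\langle(Q_g^z)^2\rangle\le\pi^2W(\ell^{-1/2})+\pi^4W(\pi)/\ell\le C\ell^{-\gamma_0/4}.$$

In a singlet the distribution of $Q_g^z$ is symmetric, so

$$\langle e^{2\pi iQ^z_g}\rangle=\langle\cos2\pi Q_g^z\rangle\ge1-2\pi^2\langle(Q_g^z)^2\rangle.$$

This proves statement (ii) with $\gamma=\gamma_0/4$.

### C. Singlet excitation.

The last step is the Lieb–Schultz–Mattis argument [1]. Let $\psi$ be a ground state of definite momentum, and take $\theta_j=2\pi j/N$ for $j=1,\dots,N$. Since $S^z_{\rm tot}\psi=0$, both $V_\theta\psi$ and $V_\theta^\dagger\psi$ have their momentum shifted by $\pi$.

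With $\lambda_1=\lambda(2\pi/N)$, we have $b_j=2\lambda_1$ and $|(\mathcal Lz)_j|=\lambda_1$. By Eqs. (12) and (14), one of the two states has excitation energy at most

$$\frac{2\rho N}\varepsilon\Big(5\lambda_1+\frac{\lambda_1^2}\varepsilon\Big)\le C_\varepsilon\frac{\ln N}N .$$

The lowest eigenstate in that momentum sector obeys the same bound. For large $N$ it lies below $\Delta$ and must be a singlet. This proves statement (iv).

## VI. Summary and Outlook

We have shown that the phonon-mediated Heisenberg ring has a dimerized phase in a window of detunings that does not shrink with the number of ions. Its spin gap is of the order of the nearest-neighbor exchange, which at fixed laser intensity scales as $[\delta\ln(1/\delta)]^{-1/2}$ in long chains. The order is detected by a local observable, and it is not accompanied by magnetic order.

The theorem concerns the effective spin model with equal spacing and periodic boundaries. The threshold $\varepsilon_0$ comes from a slowly divergent series and has not been evaluated, so we do not claim that the window contains the particular detunings simulated in Ref. [5]. We have established dimer order through the twist operator, and have not bounded the alternation of nearest-neighbor bond energies. The critical phase at large detuning, and the transition into it, remain without proof.

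It would also be interesting to determine the limit of $\Delta/J_0$. A picture of two distant spinons, each with self-energy $3J_0/4$, suggests the value $3/2$ for $N\gg\xi\gg1$, which is compatible with Eq. (8). Spectroscopy of the lowest triplet could test this.

## Appendix A: Localization by reflection positivity

Here we prove Lemma 1. The method goes back to the chessboard estimates for long-range models [19] and to the ground state reflection inequality of Ref. [20]. We arrange the argument so that it needs no divisibility of $N$ beyond evenness.

### 1. Reflection inequality.

Cut the ring at two antipodal bonds. Label one half by $i=1,\dots,N/2$, and the mirror sites by $1-i$. In this basis,

$$\varepsilon+\mathcal L=\begin{pmatrix}A&-B\\-B&A\end{pmatrix},\qquad B_{ij}=\sum_{n\in\mathbb Z}|i+j-1+nN|^{-3}.$$

Every term of $B_{ij}$ has the form $(a_i+a_j)^{-3}=\frac12\int_0^\infty t^2e^{-ta_i}e^{-ta_j}dt$ with $a_i>0$. Hence $B\ge0$. Moreover $A-B>0$, since it represents $\varepsilon+\mathcal L$ on symmetric functions. The off-diagonal block of $J$ is therefore

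$$\tfrac12\big[(A-B)^{-1}-(A+B)^{-1}\big]\ge0 .$$

Rotate the second half by $\pi$ about the $y$ axis, so that $\mathbf S\to-\overline{\mathbf S}$, where the bar denotes complex conjugation. Suppose that $H$ is perturbed by real combinations of terms $\mathbf S_i\cdot\mathbf S_j$, each acting within one half. The perturbed Hamiltonian then has the form

$$H_+\otimes1+1\otimes\overline{H_-}-\sum_kC_k\otimes\overline{C_k},$$

with Hermitian $H_\pm$ and $C_k$. Its lowest eigenvalue $e(H_+,H_-)$ satisfies

$$e(H_+,H_-)\ge\tfrac12\big[e(H_+,H_+)+e(H_-,H_-)\big].\tag{A1}$$

To see this, regard a state as a matrix $\psi$. Its energy is

$${\rm Tr}\,\psi^\dagger H_+\psi+{\rm Tr}\,\psi H_-\psi^\dagger-\sum_k{\rm Tr}\,\psi^\dagger C_k\psi C_k.$$

Put $\psi_+=(\psi\psi^\dagger)^{1/2}$ and $\psi_-=(\psi^\dagger\psi)^{1/2}$. The singular value decomposition and the Cauchy–Schwarz inequality give ${\rm Tr}\,\psi^\dagger C_k\psi C_k\le\frac12\sum_\pm{\rm Tr}\,\psi_\pm C_k\psi_\pm C_k$. Using $\psi_\pm$ as trial states proves Eq. (A1).

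### 2. A field of finite range.

The operators $\boldsymbol\phi_j$ extend over the whole ring, so we first truncate them. Write $J(r)=J_{0r}$. Let $\chi_r=\cos^2(\pi r/2R)$ for $|r|\le R$ and $\chi_r=0$ otherwise, and put $u_r=\chi_rJ(r)$. Then $(\varepsilon+\mathcal L)u=\mathbf 1_{\{0\}}+d$, where

$$d_i=J(i)(\mathcal L\chi)_i+\sum_kc_{ik}(\chi_i-\chi_k)\big[J(k)-J(i)\big].$$

Since $\chi\in\mathcal G_{R/3}$, Eq. (15) gives $\|\mathcal L\chi\|_\infty\le C\varepsilon_R$ and $\langle\chi,\mathcal L\chi\rangle\le CR\varepsilon_R$. Also $\sum_rJ(r)=1/\varepsilon$, and $\langle J(\cdot),\mathcal LJ(\cdot)\rangle\le J_0\le C\xi/\Lambda$ for $N\ge3R$. For small $\varepsilon$ we have $\ln R\le\Lambda$, and the Cauchy–Schwarz inequality yields

$$\|d\|_1\le C\varepsilon_R/\varepsilon+C(R\varepsilon_RJ_0)^{1/2}\le CK_1^{-2}+CK_1^{-1/2}.$$

We fix $K_1$ such that $\|d\|_1\le1/2$. The truncated field $\tilde{\boldsymbol\phi}=u*\mathbf S$ equals $\boldsymbol\phi+d*\boldsymbol\phi$. By the Neumann series, $\boldsymbol\phi=v*\tilde{\boldsymbol\phi}$ with $\|v\|_1\le2$. Consequently,

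$$\sum_k\tilde{\boldsymbol\phi}_k^2\le\tfrac94\sum_k\boldsymbol\phi_k^2,\qquad\boldsymbol\phi_j^2\le2\sum_k|v_{j-k}|\,\tilde{\boldsymbol\phi}_k^2 .\tag{A2}$$

Define

$$O_x=\frac\varepsilon5\sum_{k=x+1}^{x+R}\tilde{\boldsymbol\phi}_k^2.$$

We call $\{x+1,\dots,x+R\}$ the *core* of $O_x$. The operator is supported in the concentric arc of $3R$ sites, and its mirror image is another operator $O_{x'}$. A set $X$ is *admissible* if the arcs of the $O_x$, $x\in X$, are disjoint. For admissible $X$, Eqs. (12) and (A2) give

$$\sum_{x\in X}O_x\le H'+\rho N.\tag{A3}$$

### 3. From a global to a local error.

We show that every admissible $X$ satisfies

$$\sum_{x\in X}O_x\le H'+36\rho R|X|.\tag{A4}$$

Let $F(X)$ be the largest eigenvalue of the left side minus the right side. Then $F(\emptyset)=0$. Suppose that $\max F>0$. By Eq. (A3), every maximizer has $1\le|X|<N/(36R)$.

Consider two antipodal bonds that cut no arc of $X$. Reflecting either half gives admissible sets $X_\pm$ with $|X_+|+|X_-|=2|X|$. By Eq. (A1), $F(X)\le\frac12[F(X_+)+F(X_-)]$. If $X$ is a maximizer, so are both $X_\pm$.

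Call a sequence of successive arcs a *train* if neighboring arcs in it are separated by at most $6R$ sites. Among all maximizers, choose one containing a train with the largest possible number of arcs. This train spans at most $9R|X|<N/4$ sites. Since it cannot be extended, it is followed by more than $6R$ empty sites.

Consider the $3R+1$ bonds at distances $0,\dots,3R$ beyond the end of the train. None of them cuts an arc. An arc has only $3R-1$ interior bonds, so at least one of the antipodal bonds cuts no arc either. For this pair of bonds, one half of the ring contains the entire train, because $N/4+3R<N/2$. Reflecting that half produces a maximizer with a train of at least twice as many arcs. This contradiction proves Eq. (A4).

### 4. Weighted sums.

Put $\Omega_k=\sum_jw_j|v_{j-k}|$. Then $\Omega_k\le2$ and $\sum_k\Omega_k\le6Ln_L(Y)$. Moreover, $\Omega_k\le4\Omega_{k'}$ whenever $|k-k'|\le L$, since $w$ has this property.

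Cover the ring by the cores with $x=0,R,\dots,(\lceil N/R\rceil-1)R$, and let $\Omega^{(x)}$ be the maximum of $\Omega$ on the core. Each site lies in at most two cores. By Eq. (A2),

$$\varepsilon\sum_jw_j\boldsymbol\phi_j^2\le10\sum_x\Omega^{(x)}O_x,\qquad R\sum_x\Omega^{(x)}\le8\sum_k\Omega_k .$$

Each of the corresponding arcs meets at most six others, so these values of $x$ can be divided into seven admissible sets. For each such set, Eq. (A4) gives

$$\sum_x\Omega^{(x)}O_x=\int_0^2dt\sum_{x:\,\Omega^{(x)}>t}O_x\le2H'+36\rho R\sum_x\Omega^{(x)} .$$

Adding the seven contributions proves Eq. (13).

## Appendix B: Energy of a twist

Here we prove Lemma 2. Averaging over $\pm\theta$ leaves the $z$ part of $H$ unchanged. In the $x$ and $y$ parts, it replaces $J_{ij}$ by $J_{ij}\cos(\theta_i-\theta_j)$. It therefore suffices to show, for every real vector $\sigma$ and $f=J\sigma$, that

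$$\langle z\sigma,J(z\sigma)\rangle-\langle\sigma,J\sigma\rangle\le\sum_jD_jf_j^2,\tag{B1}$$

where products of functions are taken pointwise.

We have $(\varepsilon+\mathcal L)(zf)=z\sigma+d$, now with $d_i=\sum_kc_{ik}(z_i-z_k)f_k$. Hence $J(z\sigma)=zf-Jd$, and the left side of Eq. (B1) equals

$$-{\rm Re}\langle zf,d\rangle+\langle d,Jd\rangle .$$

The first term is bounded by

$$|{\rm Re}\langle zf,d\rangle|=\tfrac12\Big|\sum_{i,k}c_{ik}|z_i-z_k|^2f_if_k\Big|\le\tfrac12\sum_jb_jf_j^2 .$$

For the second term, note that for any complex vector $\zeta$

$$\langle\zeta,d\rangle=\sum_{i,k}c_{ik}(\bar\zeta_i-\bar\zeta_k)(z_i-z_k)f_k-\sum_k\bar\zeta_k(\mathcal Lz)_kf_k .$$

Since $\sum_{i,k}c_{ik}|\zeta_i-\zeta_k|^2=2\langle\zeta,\mathcal L\zeta\rangle$, the Cauchy–Schwarz inequality gives

$$|\langle\zeta,d\rangle|^2\le\langle\zeta,(\varepsilon+\mathcal L)\zeta\rangle\sum_j\Big(2b_j+\frac{|(\mathcal Lz)_j|^2}\varepsilon\Big)f_j^2 .$$

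Choosing $\zeta=Jd$ shows that $\langle d,Jd\rangle$ is at most the last sum. Adding the two bounds proves Eq. (B1).
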